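\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}

\title{A Brian\c{c}on--Iarrobino theorem for subschemes of positive dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest tangent space to $\Hilb^P(\PP^n)$ for Hilbert polynomials $P$ of any degree from $1$ to $n-2$. The non-constant terms of $P$ are arbitrary, and the constant term is any sufficiently large member of an explicit sequence which replaces the tetrahedral numbers. The maximum is attained at a cone with a fat point at its vertex. For curves in $\PP^3$, this gives a closed formula in every degree.
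\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which point of a Hilbert scheme has the largest tangent space? For $\binom{K+n-1}{n}$ points in $n$-space, Brian\c{c}on and Iarrobino proposed the fat point of order $K$. In this article, we formulate the corresponding statement for curves, surfaces and subschemes of higher dimension in $\PP^n$, and we prove it for all large $K$.

\subsection{History and relevant work}

The conjecture on fat points appeared in 1978, \cite{BI}. Its extension to an arbitrary number of points, in which lexsegment ideals replace fat points, was disproved by Sturmfels, \cite{St}. In three dimensions, Ramkumar and Sammartano obtained the conjectured bound within a factor of $4/3$, \cite{RS}, and Mackenzie and Rezaee proved the conjecture, \cite{MR}. For recent work on other lengths, see \cite{RSa}.

For subschemes of positive dimension, the mildest behaviour is the best understood. The lexicographic point is always smooth, \cite{ReSt}, and the smooth Hilbert schemes have been classified, \cite{SS}. Certain singular ones have a complete description, such as the Hilbert scheme containing the twisted cubics, \cite{PS}. In general, every singularity type occurs, \cite{Va}. The closest extremal result is due to Caviglia and Murai, who found the largest Betti numbers of a saturated ideal with a given Hilbert polynomial, \cite{CM}. This does not identify the largest tangent space, as Sturmfels' examples already show for points. We know of no earlier determination of the largest tangent space which allows arbitrary non-constant terms in the Hilbert polynomial.

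We use the description of tangent vectors by connected sets of monomials from \cite{RS}. As in \cite{MR}, we separate these sets by the sign of the degree in the last variable, and we record each set by an extreme monomial. The new ingredient is Lemma \ref{lem:bound}. It shows that the tangent vectors which do not take values in the socle are confined to irregular parts of the staircase. This makes the bound precise enough to survive the presence of infinitely many standard monomials.

\subsection{Basic definitions}

Let $n\geq3$, $R=\C[x_1,\dots,x_n]$ and $\m=(x_1,\dots,x_n)$. A homogeneous ideal $J\subset R$ defines a subscheme $X_J$ of $\PP^n=\operatorname{Proj}R[x_0]$. We write $T(J)=h^0(\mathcal N_{X_J})$ for the dimension of the tangent space to the Hilbert scheme at $[X_J]$.

\begin{definition}[Maximal singularity]
Let $T_{\max}(P)$ be the largest dimension of a tangent space to $\Hilb^P(\PP^n)$. A point at which it is attained has the \emph{maximal singularity}.
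\end{definition}

\begin{definition}[Borel-fixedness]
A set of monomials is \emph{Borel} if, whenever it contains a multiple $u$ of $x_j$, it contains $ux_i/x_j$ for all $i<j$. A monomial ideal is \emph{Borel-fixed} if its monomials form a Borel set.
\end{definition}

From now on, $q$ is the Hilbert polynomial of a non-empty subscheme of $\PP^{n-1}=\operatorname{Proj}R$ of codimension at least two. Put $r_j=\binom{j+n-1}{n-1}$.

\begin{definition}[Fattened cone]
Let $[Y]\in\Hilb^q(\PP^{n-1})$, and let $I_Y\subset R$ be its saturated ideal. The \emph{fattened cone} of order $K$ over $Y$ is $X_J$, where $J=I_Y\cap\m^K$. For $K$ large in terms of $q$, its Hilbert polynomial is
\[
P_{q,K}(t)=\binom{K+n-1}{n}+\sum_{j=K}^{t}q(j).
\]
We also put $N_K=(r_K-q(K))(r_{K-1}-q(K-1))$.
\end{definition}

\begin{remark}\label{rem:borel}
By semicontinuity and the Borel fixed point theorem, $T_{\max}(P)$ is attained at a Borel-fixed point. If $x_0$ is the last variable, every such point is $[X_J]$ for a Borel-fixed ideal $J\subset R$; see \cite[Section 15.9]{Ei}.
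\end{remark}

\subsection{Main results}

In the statements below, \emph{$K$ is large} means that $K$ exceeds a bound depending only on $n$ and $q$. The proofs are in Section \ref{sec:proof}.

\begin{thm}[Upper bound]\label{thm:upper}
There is a constant $c=c(n,q)>0$ with the following property. If $K$ is large and $[X_J]$ is a Borel-fixed point of $\Hilb^{P_{q,K}}(\PP^n)$ which is not a fattened cone of order $K$, then
\[
T(J)\leq N_K-cK^{n-1}.
\]
\end{thm}

\begin{thm}[Tangent space at a fattened cone]\label{thm:cone}
If $K$ is large, then for every $[Y]\in\Hilb^q(\PP^{n-1})$ we have
\[
T(I_Y\cap\m^K)=N_K+h^0(\mathcal N_Y)+h^0(\mathcal N_Y(-1)).
\]
\end{thm}

Together, these identify the most singular point.

\begin{cor}[Maximal singularity]\label{cor:max}
If $K$ is large, the maximal singularity of $\Hilb^{P_{q,K}}(\PP^n)$ is attained at a fattened cone, and
\[
T_{\max}(P_{q,K})=N_K+\max_{[Y]\in\Hilb^q(\PP^{n-1})}\big(h^0(\mathcal N_Y)+h^0(\mathcal N_Y(-1))\big).
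\]
The last term is independent of $K$.
\end{cor}

\begin{cor}[Curves]\label{cor:curves}
Let $d\geq1$, let $K$ be large, and let $P(t)=d(t-K+1)+\binom{K+n-1}{n}$.
\begin{enumerate}
\item For $n=3$, any $d$ concurrent lines with a fat point of order $K$ at their common point have the maximal singularity, and
\[
T_{\max}(P)=\left(\tbinom{K+2}{2}-d\right)\left(\tbinom{K+1}{2}-d\right)+4d.
\]
\item For $n=4$ and $d=\binom{j+2}{3}$, the ideal $(x_1,x_2,x_3)^j\cap\m^K$ has the maximal singularity, and
\[
T_{\max}(P)=\left(\tbinom{K+3}{3}-d\right)\left(\tbinom{K+2}{3}-d\right)+2\tbinom{j+2}{2}\tbinom{j+1}{2}.
\]
\end{enumerate}
\end{cor}

\begin{cor}[Arbitrary constant term]\label{cor:all}
Let $P$ be the Hilbert polynomial of a subscheme of $\PP^n$ with $1\leq\deg P\leq n-2$. As $a\to\infty$,
\[
T_{\max}(P+a)=\frac{(n!\,a)^{2-2/n}}{((n-1)!)^2}+O(a^{2-3/n}).
\]
\end{cor}

\begin{remark}
We do not compute how large $K$ must be. We do not determine the exact maximum for small $K$, or for constant terms between those of the polynomials $P_{q,K}$.
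\end{remark}

\subsection{Outline of the proof of the upper bound}

The staircase of a Borel-fixed competitor arises from that of a fattened cone by moving boxes from degrees below $K$ to degrees at least $K$. We show that this always lowers the number of finite columns, say by $\Delta\geq1$. If $\Delta$ is comparable to $K^{n-1}$, an estimate of the leading term is enough. Otherwise, about $2\Delta r_K$ maps into the socle are lost, and we prove that the other tangent vectors recover little more than half of this number.

\subsection*{Notation}

\begin{center}
\begin{tabular}{rl}
$x,y,z$: & The variables $x_1$, $x_{n-1}$, $x_n$.\\
$S$: & The ring $\C[x_1,\dots,x_{n-1}]$.\\
$[M]_j$: & The part of degree $j$ of a graded module $M$.\\
$\max(u)$: & The largest $i$ such that $x_i$ divides the monomial $u\neq1$.\\
$\mathcal N_X$: & The normal sheaf of $X$ in its ambient projective space.
\end{tabular}
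\end{center}

\subsection*{Conventions}

\begin{itemize}
\item A monomial is \emph{$z$-free} if $z$ does not divide it, and similarly for the other variables.
\item A Laurent monomial with a negative exponent belongs to no ideal.
\item The letters $c,C$ denote positive constants depending only on $n$ and $q$, which may change from line to line. All $O$- and $o$-terms are uniform in $J$.
\end{itemize}

\section{Background}

This section contains two bounds for $T(J)$, followed by the counting lemmas needed to evaluate them.

\subsection{Tangent vectors}

\begin{lemma}\label{lem:sections}
Let $J\subset R$ be homogeneous, with saturation $L$. Then
\[
H^0(\mathcal N_{X_J})\cong[\Hom_R(J,R/J)]_{\leq0}\oplus[\Hom_R(J,L/J)]_{>0}.
\]
\end{lemma}

\begin{proof}
The normal sheaf is associated with $\Hom_R(J,R/J)[x_0]$, on which $x_0$ is a non-zero-divisor. Using the action which rescales $x_0$, we see that its sections are spanned by the elements $x_0^{-\delta}\varphi$, with $\varphi$ of degree $\delta$, which are regular on every chart $x_i\neq0$. For $\delta\leq0$, this is automatic. For $\delta>0$, it means that a power of each of $x_1,\dots,x_n$ kills $\varphi$. Equivalently, $\varphi$ takes values in $L/J$.
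\end{proof}

Now let $J$ be a monomial ideal and $\alpha\in\mathbb Z^n$. Consider the graph whose vertices are the monomials $\gamma\in J$ with $\gamma\mathbf x^\alpha\notin J$. Two vertices are adjacent if one is the product of the other and a variable.

\begin{definition}[Good component]
A connected component $U$ of this graph is \emph{good} if $\gamma\mathbf x^\alpha$ has non-negative exponents for every $\gamma\in U$. We call $\gamma\mathbf x^\alpha$ the \emph{image} of $\gamma$.
\end{definition}

A homomorphism $J\to R/J$ of multidegree $\alpha$ sends each vertex to a scalar multiple of its image. Linearity says that the scalar is constant on each component, and is zero unless the component is good. Thus the pairs $(\alpha,U)$ with $U$ good index a basis of $\Hom_R(J,R/J)$, as in \cite[Section 1]{RS}.

\subsection{Layers}

For the rest of this section, $J$ is Borel-fixed and $R/J$ has Hilbert polynomial $q$. Its saturation is $L=J:z^\infty=\Lambda R$, where $\Lambda\subset S$ is a non-zero proper Borel-fixed ideal. Gotzmann's theorem, \cite{Go}, bounds the regularity of all saturated ideals with Hilbert polynomial $q$. Hence there are only finitely many possibilities for $\Lambda$.

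\begin{definition}[Layers and columns]
Write $J=\bigoplus_{\rho\geq0}z^\rho J_\rho$, where the \emph{layers} $J_\rho\subset\Lambda$ are Borel-fixed ideals of $S$. A \emph{box} is one of the finitely many monomials in $L\setminus J$, and its \emph{level} is its $z$-exponent. For a monomial $u\in\Lambda$, let $b(u)$ be the least $\rho$ with $u\in J_\rho$. We call $u$ a \emph{column} if $b(u)>0$. We use the following numbers.
\begin{itemize}
\item $\ell_\rho$ is the number of boxes of level $\rho$, that is, of columns with $b(u)>\rho$.
\item $\mu_\rho$ is the number of minimal generators of $J_\rho$.
\item $\sigma_\rho$ is the number of \emph{corners} of $J_\rho$, that is, of monomials in the socle of $S/J_\rho$.
\end{itemize}
\end{definition}

Borel-fixedness gives $x_iJ_{\rho+1}\subset J_\rho$ for $i<n$. So each of the $\ell_\rho-\ell_{\rho+1}$ monomials in $J_{\rho+1}\setminus J_\rho$ is both a corner of $J_\rho$ and a minimal generator of $J_{\rho+1}$. In particular,
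\begin{equation}\label{eq:e}
\ell_\rho-\ell_{\rho+1}\leq\sigma_\rho,\qquad e_\rho:=\sigma_\rho+\mu_{\rho+1}-2(\ell_\rho-\ell_{\rho+1})\geq0.
\end{equation}

\begin{definition}[Loose columns]
A column $u$ is \emph{tight} if $u/x$ is a column, $b(u/x)=b(u)+1$ and $b(ux)=b(u)-1$. Otherwise it is \emph{loose}. Let $\beta_\rho$ be the number of loose columns with $b(u)>\rho$. Finally, let $k_\rho$ be the least $i$ with $x^i\in J_\rho$, and put $\Omega=\{\rho\geq1:k_\rho=k_{\rho-1}\}$.
\end{definition}

\begin{lemma}\label{lem:bound}
We have
\begin{align}
T(J)&\leq T(L)+\sum_{\rho\geq0}(\sigma_\rho+\mu_\rho)\ell_\rho,\label{eq:crude}\\
T(J)&\leq T(L)+\ell_0(\ell_0+\mu_0)+\sum_{\rho\geq0}e_\rho\beta_\rho+\sum_{\rho\in\Omega}\ell_\rho.\label{eq:fine}
\end{align}
\end{lemma}

\begin{proof}
After inverting $z$, a homomorphism $J\to R/J$ of multidegree $\alpha$ with $\alpha_z\geq0$ induces a homomorphism $L\to R/L$ of the same multidegree. The latter vanishes exactly when the former takes values in $L/J$. By Lemma \ref{lem:sections}, $T(J)-T(L)$ is therefore at most the number of good pairs $(\alpha,U)$ for which either $\alpha_z<0$, or $\alpha_z\geq0$ and $U$ is finite. Each pair is determined by one vertex $\gamma\in U$ together with its image $\tau$.

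Suppose first that $\alpha_z<0$. Among the elements of $U$ with least $z$-exponent, choose $\gamma$ with least $x$-exponent.

\smallskip
\emph{Claim 1.} We have $\gamma=uz^{b(u)}$ and $\tau=vz^\rho$, where $u$ is a column, $\rho<b(u)$ and $v$ is a corner of $J_\rho$. If $u$ is tight, then $v\in J_{\rho+1}$.

\begin{proof}[Proof of Claim 1]
Since $\alpha_z<0$, the variable $z$ divides $\gamma$. If $\gamma/z$ were in $J$, it would be in $U$. Hence $\gamma=uz^{b(u)}$ and $\rho<b(u)$. For $i<n$ we have $\gamma x_i/z\in J$. If $\tau x_i\notin J$, then $\gamma x_i$ and $\gamma x_i/z$ lie in $U$, against the choice of $\gamma$. So $v$ is a corner.

Let $u$ be tight, and suppose that $\tau z\notin J$. Tightness gives $\gamma z/x\in J$, and then $\gamma y/x\in J$. Consider the path
\[
\gamma,\quad\gamma z,\quad\gamma z/x,\quad\gamma zy/x,\quad\gamma y/x
\]
in $J$. None of its images lies in $J$, since any one of them would force $\tau z\in J$. Thus $\gamma y/x\in U$, which contradicts the choice of $\gamma$.
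\end{proof}

Next, suppose that $\alpha_z\geq0$ and $U$ is finite. Among the elements of $U$ with greatest $z$-exponent, choose $\gamma$ with greatest $x$-exponent.

\smallskip
\emph{Claim 2.} We have $\tau=uz^{b(u)-1}$ and $\gamma=vz^\rho$, where $u$ is a column, $\rho<b(u)$ and $v$ is a minimal generator of $J_\rho$. If $\rho\geq1$, $v\in J_{\rho-1}$ and $u$ is tight, then $v=x^{k_\rho}$ and $\rho\in\Omega$.

\begin{proof}[Proof of Claim 2]
As $\gamma z\notin U$, we have $\tau z\in J$. This gives the form of $\tau$, and $\alpha_z\geq0$ gives $\rho<b(u)$. If $\gamma/x_i\in J$ for some $i<n$, then $\gamma/x_i\in U$, and the same argument gives $\tau z/x_i\in J$. Borel-fixedness then yields $\tau\in J$, which is false. So $v$ is a minimal generator.

Under the further hypotheses, $\gamma/z\in J$ and $\tau x/z\notin J$. Suppose that $x_i$ divides $v$ for some $i>1$. Then
\[
\gamma,\quad\gamma/z,\quad\gamma x/z,\quad\gamma x/(x_iz),\quad\gamma x/x_i
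\]
is a path in $J$. Its first four images are clearly outside $J$. So is the last, because $\tau x/x_i\in J$ would imply $\tau x/z\in J$. Thus $\gamma x/x_i\in U$, which contradicts the choice of $\gamma$. Hence $v$ is a power of $x$, and the claim follows.
\end{proof}

The first sentences of the two claims give \eqref{eq:crude}. The full claims bound the numbers of pairs of the two kinds by
\[
\sum_{\rho\geq0}\big((\ell_\rho-\ell_{\rho+1})\ell_\rho+(\sigma_\rho-\ell_\rho+\ell_{\rho+1})\beta_\rho\big)
\]
and
\[
\mu_0\ell_0+\sum_{\rho\geq0}\big((\ell_\rho-\ell_{\rho+1})\ell_{\rho+1}+(\mu_{\rho+1}-\ell_\rho+\ell_{\rho+1})\beta_{\rho+1}\big)+\sum_{\rho\in\Omega}\ell_\rho.
\]
Adding these, and using $\beta_{\rho+1}\leq\beta_\rho$ and $\sum_\rho(\ell_\rho^2-\ell_{\rho+1}^2)=\ell_0^2$, we obtain \eqref{eq:fine}.
\end{proof}

\begin{example}
Let $n=3$ and $J=(x^2,xy,xz,y^3)$, so that $X_J$ is a plane cubic with an embedded point. Here $\Lambda=(x,y^3)$, and $x$ is the only box. We have $\ell_0=1$, $\mu_0=3$, $\sigma_0=2$ and $T(L)=12$. So \eqref{eq:crude} gives $T(J)\leq17$. The true value is $16$, by \cite{PS}.
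\end{example}

\subsection{Counting monomials}

For $p\geq3$, let $g_p$ be the piecewise linear function whose graph joins $(0,0)$ and the points $\big(\binom{j+p-1}{p-1},\binom{j+p-2}{p-2}\big)$, $j\geq0$. Its $j$-th piece has horizontal length $\binom{j+p-2}{p-2}$ and slope $\frac{p-2}{j+p-2}$. Thus $g_p$ is increasing and concave, and
\begin{equation}\label{eq:g}
g_p(t)\sim\frac{((p-1)!\,t)^{(p-2)/(p-1)}}{(p-2)!}\qquad\text{as }t\to\infty.
\end{equation}
For a set $V$ of monomials in a given list of variables, let $f(V)$ count those free of the last variable. We use Bayer's theorem, \cite[Theorem 6.3.3]{HH}: among Borel sets of a given size and degree, the lexsegment minimizes $f$.

\begin{lemma}\label{lem:density}
Let $V$ be a Borel set of monomials of degree $j$ in $p\geq2$ variables, and let $V^c$ be its complement in degree $j$.
\begin{enumerate}
\item We have $f(V)\geq\frac{p-1}{j+p-1}|V|$, or equivalently $f(V^c)\leq\frac{p-1}{j+p-1}|V^c|$.
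\item If $p\geq3$, then $f(V)\geq g_p(|V|)$.
\item If $W$ is the finite set of monomials outside a Borel-fixed ideal of finite colength in $p$ variables, then $f(W)\leq g_{p+1}(|W|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear for $p=2$. Assume it for $p-1$ variables. To prove (2), we may take $V$ to be a lexsegment. Sorted by the exponent of the first variable, $V$ consists of complete sets of monomials of degrees $0,1,2,\dots$ in the other variables, followed by one Borel set. Applying (1) to each of these gives (2). Concavity of $g_p$ then gives (1) for $p$ variables. For (3), apply (1) in each degree and use that the slopes of $g_{p+1}$ decrease.
\end{proof}

By \cite{EK}, the monomials of $\Lambda$ are partitioned into the \emph{sectors} $v\cdot\C[x_{\max(v)},\dots,x_{n-1}]$, where $v$ runs over the minimal generators. Adjoining $z$ to each sector gives the sectors of $L$. Only the sector of the generator $x^a$ which is a power of $x$ involves all the variables. Within a sector, the cofactors of the monomials in $J_\rho$, or in $J$, form a Borel-fixed ideal.

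\begin{lemma}\label{lem:count}
Let $W_\rho$ be the set of monomials in $\Lambda\setminus J_\rho$. Write $\mu(\Lambda)$ and $\sigma(\Lambda)$ for the numbers of minimal generators and corners of $\Lambda$.
\begin{enumerate}
\item We have $\sigma_\rho=\sigma(\Lambda)+f(W_\rho)$ and $\mu_\rho=\mu(\Lambda)+\sum_{u\in W_\rho}(n-1-\max(u))$.
\item Among the elements of $W_\rho$ of degree $j$, the $y$-free ones have proportion at most $C/(j+1)$.
\item Both $\sigma_\rho$ and $\mu_\rho$ are at most $g_n(\ell_\rho)+C(1+\ell_\rho)^{(n-3)/(n-2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $u/x_{\max(u)}$ the parent of $u$. A monomial of a Borel-fixed ideal is a minimal generator exactly when its parent is outside the ideal. So we obtain the minimal generators of $J_\rho$ by listing those of $\Lambda$ together with the children of all $u\in W_\rho$, and deleting $W_\rho$ from the list. Each $u$ has $n-\max(u)$ children in $S$, exactly one of which is divisible by $y$. Multiplication by $y$ identifies the corners with the minimal generators divisible by $y$. This proves (1).

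A sector in the single variable $y$ has no $y$-free monomials. Applying Lemma \ref{lem:density}(1) to each of the other sectors gives (2). Applying Lemma \ref{lem:density}(3) and \eqref{eq:g} to them gives the bound in (3) for $f(W_\rho)$, and hence for $\sigma_\rho$. The sum in (1) differs from $f(W_\rho)$ only through the $u$ with $\max(u)\leq n-3$. There are none if $n=3$. For $n\geq4$, the same estimate in the first $n-2$ variables bounds their number by $Cf(W_\rho)^{(n-3)/(n-2)}$.
\end{proof}

\section{The proof}\label{sec:proof}

We begin with four lemmas leading to Theorem \ref{thm:upper}. Let $K$ be large, and let $J$ be as in that theorem. Then $R/J$ has Hilbert polynomial $q$. We compare $J$ with $J^*=L\cap\m^K$, whose invariants are marked with a star. We have
\begin{equation}\label{eq:star}
\ell_0^*=\dim[L]_{K-1}\sim\frac{K^{n-1}}{(n-1)!},\qquad \ell_0^*+\mu_0^*=\dim[L]_K,\qquad \ell_0^*(\ell_0^*+\mu_0^*)=N_K.
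\end{equation}

Call the monomials of $J$ of degree less than $K$ \emph{missing boxes}, and call the boxes of $J$ of degree at least $K$ \emph{extra boxes}. The boxes of $J$ arise from those of $J^*$ by removing the missing boxes and adding the extra ones. Since $X_J$ and $X_{J^*}$ have the same Hilbert polynomial, there are equally many of each kind, say $E$. As $J\neq J^*$, we have $E>0$.

Let $E_\rho$ be the number of extra boxes of level $\rho$, and let $F$ be the number of missing boxes of level $0$. Put
\[
\Delta=\ell_0^*-\ell_0=F-E_0.
\]

\begin{lemma}\label{lem:exchange}
We have $\Delta\geq1$, $E_0\leq F\leq C\Delta$, $E\leq CK\Delta$ and $1\leq K-k_0\leq\Delta$.
\end{lemma}

\begin{proof}
Put $g=g_n$, $\theta=\frac{n-2}{n-1}$, $\kappa=\frac{n-1}{K}$ and $v=\dim[J]_{K-1}$. By \eqref{eq:g}, $g(tr_K)=(t^\theta+o(1))\kappa r_K$ uniformly for $0\leq t\leq1$. Lemma \ref{lem:density}(2) and concavity give
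\[
F\geq\sum_{j<K}g(\dim[J]_j)\geq\frac{g(v)}{v}E.
\]

Now consider the extra boxes of a fixed degree $j\geq K$ in a fixed sector of $L$. If the sector has at most $n-1$ variables, the $z$-free ones have proportion at most $(\theta+o(1))\kappa$, by Lemma \ref{lem:density}(1). For the sector $x^aR$, put $v_j=\dim[J:x^a]_{j-a}$. By Lemma \ref{lem:density}(2), the proportion is at most the slope of the chord of $g$ over $[v_j,r_{j-a}]$. Note that $r_{j-a}\geq r_{K-a}$ and $v_j\geq v-O(K^{n-2})$.

If $v\leq r_K/2$, we compare with the chord over $[0,r_{K-a}]$ and obtain
\[
F\geq(2^{1-\theta}+o(1))\kappa E,\qquad E_0\leq(1+o(1))\kappa E.
\]
If $v>r_K/2$, we compare with the chord over $[r_K/3,r_{K-a}]$ and obtain
\[
F\geq(1+o(1))\kappa E,\qquad E_0\leq\big(\max\{\theta,\tfrac32(1-3^{-\theta})\}+o(1)\big)\kappa E.
\]
Since $\theta<1$, both cases give $E_0\leq(1-c)F$, $F\geq E/K$ and $E_0\leq nE/K$. The first three assertions follow.

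Since $E>0$, we have $k_0<K$. The monomials $x^iy^j$ with $i\geq k_0$ and $i+j<K$ are missing boxes, so $F\geq\binom{K-k_0+1}{2}$. Suppose that $K-k_0>\Delta$. Then $\Delta^2/2\leq F\leq C\Delta$, so $F\leq C$. A missing box $uz^\rho$, with $u\in S$, yields $\rho+1$ missing boxes $ux^iy^{\rho-i}$, so $\rho<F$. It is also determined by $\rho$ and $uy^\rho$. Hence $E\leq F^2\leq C$, and $E_0\leq nE/K$ forces $E_0=0$. Then $\Delta=F\geq K-k_0$, a contradiction.
\end{proof}

The case of large $\Delta$ is governed by the function
\[
\psi(t)=\frac{(2n-2)t^{n-2}-(n-2)t^{2n-2}}{n},
\]
which increases strictly on $[0,1]$ and has $\psi(1)=1$. For $n=3$, it is the normalized leading term of the bound in \cite{MR}.

\begin{lemma}\label{lem:far}
For every $\varepsilon>0$ there is $\varepsilon'>0$ such that, for $K$ large in terms of $\varepsilon$, the inequality $\Delta\geq\varepsilon K^{n-1}$ implies $T(J)\leq(1-\varepsilon')N_K$.
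\end{lemma}

\begin{proof}
Write $\ell_\rho=(t_\rho K)^{n-1}/(n-1)!$. The sequence $t_\rho$ decreases to zero, and $t_0$ is bounded away from $1$ from below. By Lemma \ref{lem:count}(3),
\[
\sigma_\rho,\ \mu_\rho\leq(t_\rho^{n-2}+o(1))\frac{K^{n-2}}{(n-2)!}.
\]
By \eqref{eq:e}, it follows that $t_\rho-t_{\rho+1}\leq(1+o(1))/K$ as long as $t_\rho$ exceeds any fixed positive number. Comparison with a Riemann sum gives
\[
\frac1K\sum_\rho(t_0^{n-2}-t_\rho^{n-2})t_\rho^{n-1}\geq\int_0^{t_0}(t_0^{n-2}-t^{n-2})t^{n-1}\,dt-o(1)=\frac{(n-2)t_0^{2n-2}}{n(2n-2)}-o(1).
\]
The ideals $J$ and $J^*$ have equally many boxes, so $\frac1K\sum_\rho t_\rho^{n-1}=\frac1n+o(1)$. Hence \eqref{eq:crude} yields
\[
T(J)\leq\frac{2K^{2n-3}}{(n-2)!\,(n-1)!}\sum_\rho t_\rho^{2n-3}+o(K^{2n-2})\leq(\psi(t_0)+o(1))N_K.\qedhere
\]
\end{proof}

For small $\Delta$ we use \eqref{eq:fine}, whose two sums are estimated next.

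\begin{lemma}\label{lem:omega}
We have $\sum_{\rho\in\Omega}\ell_\rho\leq\Delta\ell_0+2E$.
\end{lemma}

\begin{proof}
Since $k_{\rho-1}-1\leq k_\rho\leq k_{\rho-1}$, the sequence $d_\rho=k_\rho+\rho$ rises by one at each $\rho\in\Omega$ and is otherwise constant. So at most $K-k_0\leq\Delta$ elements of $\Omega$ have $d_\rho\leq K$. They contribute at most $\Delta\ell_0$.

Let $\rho\in\Omega$ have $d_\rho>K$. A monomial of $L$ of degree $d_\rho-1$ and level $\rho'\geq\rho$ is an extra box, because its factor in $S$ has degree less than $k_{\rho'}$, the initial degree of $J_{\rho'}$. There are $\dim[\Lambda]_{<d_\rho-\rho}\geq\ell_\rho^*$ such monomials. Distinct elements of $\Omega$ give distinct degrees, so the corresponding numbers $\ell_\rho^*$ add up to at most $E$. Finally, $\ell_\rho\leq\ell_\rho^*+E_\rho$.
\end{proof}

\begin{lemma}\label{lem:loose}
For every $\eta\in(0,\frac12)$ there is $\varepsilon>0$ such that, for $K$ large in terms of $\eta$, the inequality $\Delta\leq\varepsilon K^{n-1}$ implies
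\[
\sum_\rho e_\rho\beta_\rho\leq C\eta K^{n-1}\Delta.
\]
Here $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
There are three steps.

\smallskip
\emph{Step 1: few columns are loose.} Exactly $E_0$ columns have degree at least $K$. The others lie on at most $K^{n-2}$ lines $\{x^iv:i\geq0\}$, where $v\in S$ is an $x$-free monomial. On each line they form an interval, along which $h(u)=\deg u+b(u)$ is non-increasing.

Suppose that $h$ takes $p$ values on such an interval. A loose column is the first or the last with its value of $h$, so the interval has at most $2p$ loose columns. Exactly $|h(u)-K|$ of the monomials $uz^\rho$ are missing or extra boxes. Thus the interval accounts for at least $(p^2-1)/4$ of these $2E$ boxes. By the Cauchy--Schwarz inequality,
\[
\beta_0\leq E_0+2K^{n-2}+4\sqrt{2EK^{n-2}}.
\]
By Lemma \ref{lem:exchange}, we can therefore choose $\varepsilon$ so that, for large $K$,
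\begin{equation}\label{eq:small}
\beta_0\leq(\eta K)^{n-1},\qquad E\leq\tfrac12(\eta K)^n.
\end{equation}

\emph{Step 2: passing to fixed weights.} For $\rho\geq-1$, put
\[
w_\rho=\min\{\eta K,\max\{K-\rho,0\}\}^{n-1}.
\]
If $\rho\leq K-\eta K$, then $\beta_\rho\leq w_\rho$ by \eqref{eq:small}. If $\rho>K-\eta K$, then $\beta_\rho\leq\ell_\rho^*+E_\rho\leq w_\rho+E_\rho$.

By \eqref{eq:small}, some level $\rho'$ between $K-2\eta K$ and $K-\eta K$ has $E_{\rho'}\leq(\eta K)^{n-1}$. So for $\rho>K-\eta K$ we have $\ell_\rho\leq\ell_{\rho'}\leq C(\eta K)^{n-1}$, and Lemma \ref{lem:count}(3) gives $e_\rho\leq C(\eta K)^{n-2}$. Consequently,
\begin{equation}\label{eq:weights}
\sum_\rho e_\rho\beta_\rho\leq\sum_\rho e_\rho w_\rho+C(\eta K)^{n-2}E.
\end{equation}

\emph{Step 3: comparison with the fattened cone.} Summation by parts gives
\[
\sum_{\rho\geq0}e_\rho w_\rho=\sum_{\rho\geq0}(\sigma_\rho+\mu_{\rho+1})w_\rho-2\ell_0w_0+2\sum_{\rho\geq1}\ell_\rho(w_{\rho-1}-w_\rho).
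\]
By Lemma \ref{lem:count}(1), the right-hand side is a term common to $J$ and $J^*$, plus a sum of contributions of individual boxes. A box of level $0$ contributes $-2w_0$. A box of level $\rho\geq1$ contributes $2(w_{\rho-1}-w_\rho)$, which lies between $0$ and $C(\eta K)^{n-2}$. A $y$-free box of level $\rho$ makes a further contribution between $0$ and $nw_{\rho-1}$.

For $J^*$, the total is at most $C$. Indeed, if $K-\rho$ exceeds the degrees of the generators of $\Lambda$, then
\[
\sigma_\rho^*=\mu_{\rho+1}^*=\ell_\rho^*-\ell_{\rho+1}^*=\dim[\Lambda]_{K-\rho-1},
\]
so $e_\rho^*=0$. Only boundedly many other levels have $w_\rho\neq0$, and at these both $e_\rho^*$ and $w_\rho$ are bounded.

Removing the missing boxes raises the total by at most $2w_0F$. By Lemma \ref{lem:count}(2), at most $CE_\rho/(K-\rho+1)$ extra boxes of level $\rho\leq K$ are $y$-free. Moreover, $w_{\rho-1}\leq(K-\rho+1)(\eta K)^{n-2}$ for $\rho\leq K$, and $w_{\rho-1}=0$ for $\rho>K$. So adding the extra boxes raises the total by at most $C(\eta K)^{n-2}E$. With \eqref{eq:weights}, we get
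\[
\sum_\rho e_\rho\beta_\rho\leq C+2(\eta K)^{n-1}F+C(\eta K)^{n-2}E.
\]
Lemma \ref{lem:exchange} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemma \ref{lem:count}(1),(2) and Lemma \ref{lem:exchange}, we have $\mu_0\leq\mu_0^*+CE_0/K\leq\mu_0^*+C\Delta/K$. Since $\ell_0=\ell_0^*-\Delta$, \eqref{eq:star} gives
\[
\ell_0(\ell_0+\mu_0)\leq N_K-\Delta(\ell_0^*+\ell_0)+CK^{n-2}\Delta.
\]
Take $\eta$ and $\varepsilon$ as in Lemma \ref{lem:loose}, and suppose that $\Delta\leq\varepsilon K^{n-1}$. Insert the last inequality and Lemmas \ref{lem:omega} and \ref{lem:loose} into \eqref{eq:fine}. As $T(L)\leq C$, $E\leq CK\Delta$ and $n\geq3$, we find
\[
T(J)\leq N_K-\Delta\big(\ell_0^*-C\eta K^{n-1}-CK^{n-2}\big).
\]
Fix $\eta$ so that $C\eta<1/(4\,(n-1)!)$. Then $T(J)\leq N_K-\Delta\ell_0^*/2$ for large $K$, and $\Delta\geq1$ gives the required bound. If instead $\Delta>\varepsilon K^{n-1}$, Lemma \ref{lem:far} gives a stronger one.
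\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Put $J=I_Y\cap\m^K$. By Gotzmann's bound, for large $K$ and every $Y$, the ideal $J$ is generated in degree $K$ with linear syzygies. Also, $[R/I_Y]_j=H^0(\mathcal O_Y(j))$ has dimension $q(j)$ for $j\geq K-1$. Hence
\[
[\Hom_R(J,R/I_Y)]_\delta=H^0(\mathcal N_Y(\delta))\qquad\text{for }\delta\geq-1.
\]
We apply Lemma \ref{lem:sections} one degree $\delta$ at a time.

Positive degrees contribute nothing, since $I_Y/J$ lives in degrees less than $K$. Degree $0$ contributes $h^0(\mathcal N_Y)$, since $R/J$ and $R/I_Y$ agree from degree $K$ on.

In degree $-1$, the syzygies are evaluated in $[R/J]_K=[R/I_Y]_K$. So a linear map $[J]_K\to[R]_{K-1}$ defines a homomorphism to $R/J$ exactly when it defines one to $R/I_Y$. This degree therefore contributes
\[
\dim[J]_K\cdot\dim[I_Y]_{K-1}+h^0(\mathcal N_Y(-1))=N_K+h^0(\mathcal N_Y(-1)).
\]

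If $\delta\leq-2$, both generators and syzygies are evaluated in degrees less than $K$. So the homomorphism lifts to a map $J\to R$ of negative degree. Since $J$ has height at least two, $\Hom_R(J,R)=R$, and the map is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
By Theorem \ref{thm:cone}, $T_{\max}(P_{q,K})\geq N_K$. By Remark \ref{rem:borel}, the maximum is attained at a Borel-fixed point, which must be a fattened cone by Theorem \ref{thm:upper}. Theorem \ref{thm:cone} now gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
Take $q=d$. Then $Y$ is finite, so $h^0(\mathcal N_Y(-1))=h^0(\mathcal N_Y)$. For $n=3$, this equals $2d$ for every $Y$, because $\Hilb^d(\PP^2)$ is smooth of dimension $2d$, \cite{Fo}. For $n=4$ and $d=\binom{j+2}{3}$, the theorem of Mackenzie and Rezaee, \cite{MR}, states that its largest value is $\binom{j+2}{2}\binom{j+1}{2}$, attained at a fat point of order $j$. Apply Corollary \ref{cor:max}.
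\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $q(t)=P(t)-P(t-1)$, which is the Hilbert polynomial of a general hyperplane section. Then $a_K=P_{q,K}-P$ is a constant, and $a_K=K^n/n!+O(K^{n-1})$. Adding an isolated point shows that $T_{\max}(P+a)$ increases with $a$. So for $a_K\leq a<a_{K+1}$, Corollary \ref{cor:max} gives
\[
T_{\max}(P+a)=\frac{K^{2n-2}}{((n-1)!)^2}+O(K^{2n-3}).
\]
Since $K=(n!\,a)^{1/n}+O(1)$, the result follows.
\end{proof}

\end{document}
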